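\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^{\mathbb{N}}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\B}{\mathcal{B}}

\title{Borel-additive families, non-determinism\\ and the Jayne-Rogers Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that every point-countable Borel-additive family in a complete metric space has a $\sigma$-discrete refinement. This settles a problem going back to Kaniewski and Pol, and extends the Kuratowski--Ryll-Nardzewski selection theorem to non-separable spaces at every countable Borel level, for maps with complete separable values. The key step is a closed game. We also extend the Jayne-Rogers Theorem to compact-valued maps, where it characterizes a form of non-deterministic computability.
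\end{abstract}

\section{Introduction}
The behaviour of a non-deterministic algorithm is a multivalued function $F : X \mto Y$, with $F(x)$ the set of results it may return on input $x$. Removing the non-determinism amounts to finding a \emph{selector}, that is a function $f$ with $f(x) \in F(x)$, which is no more complicated than $F$. Pauly and de Brecht \cite{pdb} put such a removal result from \cite{bdp} to use in descriptive set theory. They evaluate a $\Delta^0_2$-measurable function on a non-deterministic machine, eliminate the compact part of its guess, and arrive at a computable version of the following theorem.

\begin{theorem}[Jayne \& Rogers \cite{jr}]
\label{theo:jr}
Let $X$ be an absolutely Souslin metric space and $Y$ a metric space. A function $f : X \to Y$ is $\Delta^0_2$-measurable if and only if $X$ is a countable union of closed sets on each of which $f$ is continuous.
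\end{theorem}

Machines are confined to separable spaces, but Theorem \ref{theo:jr} is not. We study non-determinism in its full setting, which includes all complete metric spaces.

For separable $Y$, measurable selectors are provided by Kuratowski and Ryll-Nardzewski \cite{krn}. Their proof repeatedly covers $X$ by countably many sets $\{x \mid F(x) \cap V \neq \emptyset\}$ with $V$ small and open. Without separability these covers are uncountable, and one needs to refine them to $\sigma$-discrete ones. What is known about such a cover is that it is \emph{Borel-additive}: the union of every subfamily is Borel. For single-valued $F$, the required theorem is the one by Hansell \cite{hansell71} on disjoint families. Kaniewski and Pol \cite{kp} extended it to point-finite families, which takes care of compact values. Separable values lead to point-countable families, and thus to the following problem. It goes back to \cite{kp} and is stated as a conjecture in \cite{sz}.

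\begin{problem}
\label{prob:main}
Does every point-countable Borel-additive family in a complete metric space have a $\sigma$-discrete refinement?
\end{problem}

Positive answers were obtained by Pol \cite{pol} under a restriction on the weight, and by Fremlin \cite{fremlin} under additional set-theoretic hypotheses. Otherwise, progress has been made one Borel level at a time. Hansell \cite{hansell86} treated families whose subunions are $F_\sigma$, Spurn\'y \cite{spurny} those whose subunions are $G_\delta$, and Spurn\'y and Zelen\'y \cite{sz} reached $\Pi^0_3$. The last of these is the strongest result of this kind known to us.

We answer Problem \ref{prob:main} positively in ZFC, with no restriction on weight or Borel class (Corollary \ref{corr:main}). It is even enough that the subunions have Souslin complements (Theorem \ref{theo:main}). The corresponding selection theorem follows at all countable levels (Theorem \ref{theo:selector}). In Section \ref{section:jr} we then prove a version of Theorem \ref{theo:jr} for multivalued functions, with a short argument that also yields the classical statement. Section \ref{section:limits} shows that the hypotheses are sharp in several directions.

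\section{Multivalued functions and additive families}
Metric spaces are not assumed to be separable. The classes $\Sigma^0_\alpha$, $\Pi^0_\alpha$, $\Delta^0_\alpha$ for $1 \leq \alpha < \omega_1$ are the boldface ones, built from the open sets by complements and countable unions.

A subset of a metric space is \emph{Souslin}, if it has the form $\bigcup_{\sigma \in \Baire} \bigcap_{n} S_{\sigma \res n}$ for a \emph{scheme} of closed sets $S_s$, $s \in \N^{<\N}$. We always take $S_t \subseteq S_s$ when $t$ extends $s$, and we call $\sigma$ a \emph{witness} for $x$, if $x \in \bigcap_n S_{\sigma\res n}$. The Souslin sets include the Borel sets and are closed under the Souslin operation, hence under countable unions and intersections. A metric space is \emph{absolutely Souslin}, if it is Souslin in its completion.

An indexed family of sets is \emph{discrete}, if each point has a neighbourhood meeting the set for at most one index. It is \emph{$\sigma$-discrete}, if it splits into countably many discrete families, its \emph{layers}. Every metric space has a $\sigma$-discrete base. By the Lindel\"of property, a separable set meets only countably many members of a $\sigma$-discrete family.

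\begin{fact}
\label{fact:unions}
In a metric space, the closed sets, the $\Sigma^0_\alpha$-sets and the Souslin sets are each closed under discrete unions.
\end{fact}

For the Borel classes this is due to Montgomery \cite{montgomery}. For Souslin sets, intersect each scheme with the closure of the set it defines, and take the union of the schemes.

\begin{definition}
For a family $(A_i)_{i \in I}$ and $J \subseteq I$, we write $A_J = \bigcup_{i \in J} A_i$. The family is \emph{Borel-additive}, if every $A_J$ is Borel. It is \emph{point-countable}, if $\{i \mid x \in A_i\}$ is countable for every $x$. A \emph{refinement} is a family with union $A_I$, each member of which is contained in some $A_i$.
\end{definition}

\begin{definition}
A \emph{multivalued function} $F : X \mto Y$ assigns a non-empty set $F(x) \subseteq Y$ to each $x \in X$. For $A \subseteq Y$ let $F^-(A) = \{x \mid F(x) \cap A \neq \emptyset\}$. We call $F$ \emph{$\Sigma^0_\alpha$-measurable} (\emph{Borel measurable}), if $F^-(U)$ is $\Sigma^0_\alpha$ (Borel) for all open $U$. We call $F$ \emph{usco}, if its values are compact and $F^-(C)$ is closed for all closed $C$.
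\end{definition}

\section{The guides}
Until the end of Section \ref{section:main}, we fix a complete metric space $(M,d)$ and a base $\B$ of non-empty open sets, split into discrete layers $\B_m$, $m \in \N$. Souslin means Souslin in $M$. Note that a non-empty set is contained in only countably many members of $\B$.

It is convenient to present a refinement as a search strategy. While reading better and better approximations to a point, we list countably many indices, and one of them has to be correct.

\begin{definition}
Let $W \subseteq M$ and $I \neq \emptyset$. A \emph{guide} for $(A_i)_{i \in I}$ on $W$ assigns a non-empty countable set $g(B) \subseteq I$ to each $B \in \B$, such that every $x \in W$ lies in $B \cap A_i$ for some $B \in \B$ and $i \in g(B)$.
\end{definition}

\begin{lemma}
\label{lemma:guides}
\begin{enumerate}
\item If $g$ is a guide for $(A_i)$ on $W$, then the sets $W \cap B \cap A_i$ with $B \in \B$ and $i \in g(B)$ form a $\sigma$-discrete cover of $W$.
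\item If $(C_j)$ has a guide on $W$, and $(A_i)$ has a guide on $W \cap C_j$ for each $j$, then $(A_i)$ has a guide on $W$.
\item Let $W$ and all $W \setminus C_j$ be Souslin, and let $(C_j)$ have a guide on $W$. Then some family of Souslin sets, each contained in one of the sets $W \cap C_j$, has a guide on $W$.
\end{enumerate}
\begin{proof}
\begin{enumerate}
\item Write $g(B) = \{i(B,k) \mid k \in \N\}$. For fixed $m$ and $k$, the sets $W \cap B \cap A_{i(B,k)}$ with $B \in \B_m$ form a discrete family.

\item Let $g$ and $g_j$ be the given guides. Let $h(B)$ be the union of all $g_j(B'')$ with $j \in g(B')$ and $B \subseteq B' \cap B''$, where $B', B'' \in \B$. This set is countable. For $x \in W$, there are $B'$ and $j \in g(B')$ with $x \in B' \cap C_j$, and then $B''$ and $i \in g_j(B'')$ with $x \in B'' \cap A_i$. Any basic $B$ with $x \in B \subseteq B' \cap B''$ has $i \in h(B)$.

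\item Write the guide as $g(B) = \{j(B,k) \mid k \in \N\}$. For $n = \langle m,k\rangle$, put $L_n = W \cap \bigcup_{B \in \B_m} (B \cap C_{j(B,k)})$. These sets cover $W$. By Fact \ref{fact:unions}, the set
\[ W \setminus L_n = \Big(W \setminus \bigcup \B_m\Big) \cup \bigcup_{B \in \B_m} \big(B \cap (W \setminus C_{j(B,k)})\big) \]
is Souslin. Fix schemes for all $W \setminus L_n$, and let the Borel map $e : M \to \Cantor$ record which of the countably many closed sets in these schemes contain a given point. There are then coanalytic sets $Q_n \subseteq \Cantor$ with $L_n = W \cap e^{-1}(Q_n)$.

By the generalized reduction property of coanalytic sets \cite[Section 35.A]{kechris}, there are pairwise disjoint coanalytic $Q'_n \subseteq Q_n$ with the same union. The sets $W_n = W \cap e^{-1}(Q'_n) \subseteq L_n$ partition $W$. Thus $W_n = W \setminus e^{-1}(\bigcup_{l \neq n} Q'_l)$, which is Souslin, because preimages of analytic sets under $e$ are Souslin.

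For $B \in \B_m$, put $R_{B,k} = B \cap W_{\langle m,k\rangle}$. This is a Souslin subset of $W \cap C_{j(B,k)}$, and $B \mapsto \{(B,k) \mid k \in \N\}$ is a guide for $(R_{B,k})$ on $W$. \qedhere
\end{enumerate}
\end{proof}
\end{lemma}

\section{A covering game}
If there is no guide, then every countable list of indices can be evaded. The next lemma says that this can be done continuously in the list. The space $M$ may be much larger than the index set, and the lemma is what allows us to disregard its size.

\begin{lemma}
\label{lemma:game}
Let $W \subseteq M$, and let $(C_j)_{j \in J}$, $J \neq \emptyset$, be a family such that every $W \setminus C_j$ is Souslin. Then either $(C_j)$ has a guide on $W$, or there is a map $\varphi : J^\N \to W$ such that for all $z, z' \in J^\N$ and $n \in \N$:
\begin{enumerate}
\item $\varphi(z) \notin C_{z(n)}$;
\item if $z \res (n+1) = z' \res (n+1)$, then $d(\varphi(z), \varphi(z')) \leq 2^{-n}$.
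\end{enumerate}
\begin{proof}
Fix a scheme $(S^j_s)$ for each $W \setminus C_j$. In round $n$ of our game, Player I plays $j_n \in J$. Player II answers with a set $B_n \in \B$ and strings $s_{m,n} \in \N^n$ for $m \leq n$, subject to these rules:
\begin{itemize}
\item $\diam B_n \leq 2^{-n}$, and $B_n \subseteq B_{n-1}$ if $n > 0$;
\item $s_{m,n}$ extends $s_{m,n-1}$ for all $m < n$;
\item $B_n$ meets $S^{j_m}_{s_{m,n}}$ for all $m \leq n$.
\end{itemize}
Player II wins, if she obeys the rules in all rounds. This game is closed, so it is determined by the Gale-Stewart theorem, which holds for arbitrary sets of moves \cite[Theorem 20.1]{kechris}.

Suppose that Player II has a winning strategy. Let her follow it against the moves $j_n = z(n)$, and let $\varphi(z)$ be the unique point in $\bigcap_n \overline{B_n}$. As $B_n$ only depends on $z \res (n+1)$, we have (2). For $m \leq n \leq l$, the set $B_l$ meets the closed set $S^{j_m}_{s_{m,n}}$, so the latter contains $\varphi(z)$. Hence $\bigcup_n s_{m,n}$ is a witness for $\varphi(z) \in W \setminus C_{j_m}$, and we have (1).

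Suppose that Player I has a winning strategy $\tau$. Let $g(B)$ consist of the moves that $\tau$ prescribes at those positions consistent with $\tau$ in which all basic sets played so far contain $B$. Such a position is determined by finitely many basic supersets of $B$ and finitely many strings, so $g(B)$ is countable. It contains the first move of $\tau$.

Assume that $g$ is not a guide. Then there is an $x \in W$ with $x \notin C_j$ whenever $x \in B$ and $j \in g(B)$. Let Player II choose each $B_n$ as a neighbourhood of $x$. Every move $j_m$ by $\tau$ then belongs to $g(B)$ for some $B \ni x$, so there is a witness $\sigma_m$ for $x \in W \setminus C_{j_m}$. Playing $s_{m,n} = \sigma_m \res n$, she defeats $\tau$, which is a contradiction.
\end{proof}
\end{lemma}

\section{The main result}
\label{section:main}
We argue by induction on the number of sets in the family. At a regular cardinal, the second alternative of Lemma \ref{lemma:game} gives a stationary set of points, no two of which lie in a common member of the family. We turn these into a Cantor set of such points. Both ingredients of this last step have a history: stationary sets of ladders occur in the work of Stone \cite{stone} and Pol \cite{pol}, and Cantor sets are used to contradict additivity by Frol\'ik \cite{frolik}, Hansell \cite{hansell71} and Kaniewski and Pol \cite{kp}.

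We use two standard facts about a regular uncountable cardinal $\lambda$, both found in \cite[Chapter 8]{jech}. By Fodor's lemma, a function $h$ on a stationary set with $h(\delta) < \delta$ is constant on a stationary subset. By Solovay's theorem, every stationary set contains two disjoint stationary sets.

\begin{lemma}
\label{lemma:regular}
Let $\lambda$ be a regular uncountable cardinal, and let $(A_i)_{i < \lambda}$ be a point-countable family covering $W \subseteq M$, such that $W \setminus A_J$ is Souslin for all $J \subseteq \lambda$. Put $C_\zeta = \bigcup_{i \leq \zeta} A_i$. Then $(C_\zeta)_{\zeta < \lambda}$ has a guide on $W$.
\begin{proof}
Otherwise, let $\varphi : \lambda^\N \to W$ be as in Lemma \ref{lemma:game}. For $x \in W$, the set $N(x) = \{i \mid x \in A_i\}$ is non-empty and countable.

For each $\delta < \lambda$ of cofinality $\omega$, choose an increasing sequence $z_\delta$ cofinal in $\delta$, and put $x_\delta = \varphi(z_\delta)$. By property (1) of $\varphi$, we have $\min N(x_\delta) \geq \delta$. By regularity, $\sup N(x_\delta) < \lambda$. The ordinals closed under $\delta \mapsto \sup N(x_\delta)$ form a closed unbounded set, so those among them of cofinality $\omega$ form a stationary set $E_\emptyset$. For $\delta < \delta'$ in $E_\emptyset$ we find $N(x_\delta) \subseteq [\delta, \delta')$. Thus the sets $N(x_\delta)$, $\delta \in E_\emptyset$, are pairwise disjoint.

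For $E \subseteq E_\emptyset$, define
\[ T(E) = \bigcup_{\delta \in E} N(x_\delta), \qquad P(E) = \{x \in W \mid N(x) \subseteq T(E)\} = W \setminus A_{\lambda \setminus T(E)}. \]
The set $P(E)$ is Souslin and contains $x_\delta$ for all $\delta \in E$. If $E$ and $E'$ are disjoint, so are $T(E)$ and $T(E')$.

We now construct stationary sets $E_v \subseteq E'_v$ for all non-empty binary strings $v$. Given $E_u$, let $E'_{u0}$ and $E'_{u1}$ be disjoint stationary subsets of it. For $v \in \{u0, u1\}$, fix a scheme $(S^v_s)$ for $P(E'_v)$, and for each $\delta \in E'_v$ a witness $\sigma^v_\delta$ for $x_\delta \in P(E'_v)$. Then choose a stationary set $E_v \subseteq E'_v$ on which
\begin{enumerate}
\item[(a)] $z_\delta \res (|v|+1)$ is constant, and
\item[(b)] $\sigma^w_\delta \res |v|$ is constant for each non-empty prefix $w$ of $v$.
\end{enumerate}
Condition (a) is met by applying Fodor's lemma finitely often. Condition (b) only involves countably many possible values, and a countable union of non-stationary sets is non-stationary.

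By (a) and property (2) of $\varphi$, the set $K_v = \overline{\{x_\delta \mid \delta \in E_v\}}$ has diameter at most $2^{-|v|}$. For $t \in \Cantor$, let $y_t$ be the unique point of $\bigcap_{n \geq 1} K_{t \res n}$. The map $t \mapsto y_t$ is continuous. If $w$ is a non-empty prefix of $t$, then the constant values in (b) along $t$ cohere to a sequence $\sigma \in \Baire$, and $K_{t \res n} \subseteq S^w_{\sigma \res n}$ for all $n \geq |w|$. Hence $y_t \in P(E'_w)$. It follows that $y_t \in W$, and that the non-empty sets $N(y_t)$ are pairwise disjoint.

Finally, take any $Q \subseteq \Cantor$, and put $J = \bigcup_{t \notin Q} N(y_t)$. Then $Q = \{t \mid y_t \in W \setminus A_J\}$ is a continuous preimage of a Souslin set. So every subset of $\Cantor$ is analytic, which is false.
\end{proof}
\end{lemma}

\begin{theorem}
\label{theo:main}
Let $W$ be a subset of a complete metric space, and let $(A_i)_{i \in I}$, $I \neq \emptyset$, be a point-countable family covering $W$, such that $W \setminus A_J$ is Souslin for every $J \subseteq I$. Then $(A_i)$ has a guide on $W$. In particular, $(W \cap A_i)_{i \in I}$ has a $\sigma$-discrete refinement.
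\begin{proof}
Taking $J = \emptyset$ shows that $W$ is Souslin. We use induction on $\lambda = |I|$, for all $W$ at once, and identify $I$ with $\lambda$. If $\lambda$ is countable, then $g(B) = I$ is a guide.

For uncountable $\lambda$, we first find sets $I_\zeta \subseteq \lambda$ of cardinality less than $\lambda$, such that the sets $C_\zeta = A_{I_\zeta}$ have a guide on $W$. If $\lambda$ is regular, take $I_\zeta = [0,\zeta]$ and apply Lemma \ref{lemma:regular}. If $\lambda$ is singular, partition it into non-empty sets $I_\zeta$, $\zeta < \cf \lambda$, of cardinality less than $\lambda$. The family $(C_\zeta)_{\zeta < \cf \lambda}$ is point-countable, and its subunions are subunions of $(A_i)$. As $\cf \lambda < \lambda$, it has a guide on $W$ by the induction hypothesis.

By Lemma \ref{lemma:guides} (3), there is a family of Souslin sets $R_p$ with a guide on $W$, such that each $R_p$ is contained in some $W \cap C_\zeta$. For such $p$ and $\zeta$, the family $(A_i)_{i \in I_\zeta}$ covers $R_p$, and the sets $R_p \setminus A_J = R_p \cap (W \setminus A_J)$ are Souslin. The induction hypothesis gives a guide for this family on $R_p$, which is also a guide for $(A_i)_{i \in I}$ on $R_p$. Now Lemma \ref{lemma:guides} (2) gives a guide on $W$, and Lemma \ref{lemma:guides} (1) gives the refinement.
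\end{proof}
\end{theorem}

\begin{corollary}
\label{corr:main}
Every point-countable Borel-additive family $(A_i)_{i \in I}$ in an absolutely Souslin metric space has a $\sigma$-discrete refinement. Its members can be chosen of the form $B \cap A_i$ with $B$ open.
\begin{proof}
Apply Theorem \ref{theo:main} in the completion, with $W = A_I$. Each $W \setminus A_J$ is Borel in the given space, hence Souslin in the completion.
\end{proof}
\end{corollary}

\section{Removing non-determinism}
With Corollary \ref{corr:main} available, the approximation argument of \cite{krn} goes through, as it does for compact values in \cite{kp} and for low Borel classes in \cite{hansell86,spurny,sz}. The selector has the same class as the multivalued function.

\begin{theorem}
\label{theo:selector}
Let $X$ be an absolutely Souslin metric space, $Y$ a metric space and $2 \leq \alpha < \omega_1$. Every $\Sigma^0_\alpha$-measurable $F : X \mto Y$ with complete separable values has a $\Sigma^0_\alpha$-measurable selector $f$. If $\alpha = 2$ and $X$ is complete, then $f$ can be chosen continuous at each point of a dense $G_\delta$-set.
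\begin{proof}
Fix a $\sigma$-discrete base $\mathcal{C}$ of $Y$. We construct $\sigma$-discrete partitions $\mathcal{P}_n$ of $X$ into $\Sigma^0_\alpha$-sets, and open sets $U_n(P) \subseteq Y$ for $P \in \mathcal{P}_n$ with $P \subseteq F^-(U_n(P))$. Each $P' \in \mathcal{P}_{n+1}$ will be contained in some $P \in \mathcal{P}_n$, with $U_{n+1}(P') \subseteq U_n(P)$ and $\diam U_{n+1}(P') \leq 2^{-n-1}$. We start with $\mathcal{P}_0 = \{X\}$ and $U_0(X) = Y$.

Given $P \in \mathcal{P}_n$, consider the sets $F^-(V)$ for those $V \in \mathcal{C}$ with $V \subseteq U_n(P)$ and $\diam V \leq 2^{-n-1}$. They cover $P$. The family is point-countable, because the values of $F$ are separable. It is Borel-additive, because $F^-$ commutes with unions. By Corollary \ref{corr:main}, the set $P$ has a $\sigma$-discrete cover by $\Sigma^0_\alpha$-sets $P \cap B \cap F^-(V)$, and we label each of them with its $V$. As $\mathcal{P}_n$ is $\sigma$-discrete, these covers together form a $\sigma$-discrete cover of $X$.

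The unions $L_k$ of its layers are $\Sigma^0_\alpha$ by Fact \ref{fact:unions}. As $\alpha \geq 2$, each $L_k$ is a countable union of $\Delta^0_\alpha$-sets. Hence $X$ has a countable partition into $\Delta^0_\alpha$-sets, each contained in some $L_k$. Intersecting each part with the members of such a layer, and keeping the labels, yields $\mathcal{P}_{n+1}$ and $U_{n+1}$.

Write $U_n(x)$ for $U_n(P)$, where $x \in P \in \mathcal{P}_n$. The sets $F(x) \cap \overline{U_n(x)}$ are non-empty and decreasing, and their diameters tend to $0$. As $F(x)$ is complete, they have a unique common point $f(x)$. For open $U \subseteq Y$ we find
\[ f^{-1}(U) = \bigcup_{n} \bigcup \big\{P \in \mathcal{P}_n \;\big|\; \overline{U_n(P)} \subseteq U\big\}, \]
which is $\Sigma^0_\alpha$ by Fact \ref{fact:unions}.

Now let $\alpha = 2$ and let $X$ be complete. Each $\mathcal{P}_n$ is refined by a $\sigma$-discrete family of closed sets. By the Baire category theorem, every non-empty open set has a non-empty open subset covered by a single layer of this family, and thus one contained in a single member. So the union $O_n$ of the interiors of the members of $\mathcal{P}_n$ is dense, and $f$ is continuous at each point of $\bigcap_n O_n$.
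\end{proof}
\end{theorem}

If $F$ is merely Borel measurable, the same proof applies with the \emph{extended Borel sets} in place of the $\Sigma^0_\alpha$-sets. These form the least class containing the open sets and closed under complements and $\sigma$-discrete unions.

\begin{corollary}
\label{corr:extended}
Every Borel measurable $F$ with complete separable values from an absolutely Souslin metric space to a metric space has a selector under which preimages of open sets are extended Borel.
\end{corollary}

\section{Single-valued vs.\ multivalued Jayne-Rogers theorem}
\label{section:jr}
The machine in \cite{pdb} guesses a natural number and a point of Cantor space. Single-valuedness serves to dispose of the second guess. For a multivalued function that guess should remain, and its topological counterpart is an usco map. This suggests the following statement.

The proof uses Theorem \ref{theo:selector} only for compact values, where it is covered by \cite{kp}. The passage to the space $Z$ follows the idea of Solecki \cite{solecki94}, and the final construction is in the spirit of the proofs of Theorem \ref{theo:jr} in \cite{solecki98,kms}.

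\begin{theorem}
\label{theo:multijr}
Let $X$ be an absolutely Souslin metric space and $Y$ a metric space. Let $F : X \mto Y$ have compact values, and let $F^-(C)$ be $\Delta^0_2$ for every closed $C \subseteq Y$. Then there are closed sets $X_n$ covering $X$ and usco maps $G_n : X_n \mto Y$ with $G_n(x) \subseteq F(x)$ for all $x \in X_n$.
\begin{proof}
Call a closed set $K \subseteq X$ \emph{good}, if there is an usco $G : K \mto Y$ with $G(x) \subseteq F(x)$ throughout. Closed subsets and discrete unions of good sets are good. Hence the class $\mathcal{I}$ of sets covered by countably many good sets is closed under $\sigma$-discrete unions. We assume $X \notin \mathcal{I}$ and derive a contradiction.

Let $M$ be the completion of $X$, with a $\sigma$-discrete base $\B$, and fix a scheme for $X$ in $M$. The pairs $(x,\sigma)$ such that $\sigma$ is a witness for $x$ form a closed set $Z_0 \subseteq M \times \Baire$, and the projection $\pi : Z_0 \to X$ is onto. Remove from $Z_0$ all sets $Z_0 \cap (B \times s\Baire)$, for $B \in \B$ and $s \in \N^{<\N}$, whose image under $\pi$ is in $\mathcal{I}$. These images form a $\sigma$-discrete family, so their union is in $\mathcal{I}$. Therefore the remaining closed set $Z_1$ is non-empty, and no non-empty open subset of $Z_1$ has its image in $\mathcal{I}$.

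Open subsets of $Y$ are $F_\sigma$, so $F \circ \pi$ is $\Sigma^0_2$-measurable on $Z_1$. Theorem \ref{theo:selector} provides a dense $G_\delta$-set $Z \subseteq Z_1$ and a continuous $g : Z \to Y$ with $g(z) \in F(\pi(z))$. The space $Z$ is completely metrizable. For non-empty open $V \subseteq Z$, let $K_V$ be the closure of $\pi(V)$ in $X$. By density of $Z$, no $K_V$ is good. We draw two conclusions about every non-empty open $V \subseteq Z$.

\medskip\noindent
\emph{(a) For each $y \in Y$ there is a non-empty open $V' \subseteq V$ with $y \notin F(x)$ for all $x \in K_{V'}$.}

Indeed, both $F^-(\{y\})$ and its complement are $F_\sigma$. By the Baire category theorem in $V$, one of them contains some $K_{V'}$. If this were $F^-(\{y\})$, the constant map $y$ would make $K_{V'}$ good.

\medskip\noindent
\emph{(b) There are $x \in K_V$ and $z_k \in V$ with $\pi(z_k) \to x$ and $\inf_k d(g(z_k), F(x)) > 0$.}

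Otherwise, compactness of $F(x)$ shows that whenever $z_k \in V$ and $\pi(z_k) \to x$, every subsequence of $(g(z_k))$ has a cluster point in $F(x)$. Let the graph of $G$ be the closure of $\{(\pi(z), g(z)) \mid z \in V\}$ in $K_V \times Y$. Then $G(x)$ is a non-empty closed subset of $F(x)$ for each $x \in K_V$. Let $C$ be closed, $x_k \to x$ and $y_k \in G(x_k) \cap C$. Choose $z_k \in V$ with $(\pi(z_k), g(z_k))$ within $2^{-k}$ of $(x_k,y_k)$. A cluster point of $(g(z_k))$ lies in $G(x) \cap C$. So $G$ is usco and $K_V$ is good, which is impossible.

\medskip
We now build increasing finite sets $D_n \subseteq Z$, starting from any singleton. Stage $n$ also produces a point $x_n \in X$, a sequence $(z_{n,k})_k$ in $Z$ with $\pi(z_{n,k}) \to x_n$, and a closed neighbourhood $N_n$ of $F(x_n)$. At the beginning of stage $n$, the following hold for all $j, l < n$:
\begin{itemize}
\item $g(D_n) \cap N_l = \emptyset$;
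\item $g(z_{j,k}) \notin N_l$ for all but finitely many $k$;
\item the sequence $(g(z_{j,k}))_k$ either converges or has no cluster point.
\end{itemize}
Stage $n$ attends to a ball in $Z$ of rational radius centred at a point of $D_n$. We schedule the stages such that every such ball around a point of $D = \bigcup_n D_n$ is attended to.

Let $V$ be an open neighbourhood of the centre within the ball, such that $g(V)$ misses all $N_l$ with $l < n$. Let $L$ be the finite set consisting of $g(D_n)$ and the limits of the convergent sequences among $(g(z_{j,k}))_k$, $j < n$. By (a), we can shrink $V$ to a non-empty open $V'$ with $F(x) \cap L = \emptyset$ for all $x \in K_{V'}$. Apply (b) to $V'$ to obtain $x_n$ and $(z_{n,k})_k$, and pass to a subsequence to satisfy the third requirement.

For $j \leq n$, the sequence $(g(z_{j,k}))_k$ has no cluster point in the compact set $F(x_n)$. Thus a sufficiently small closed neighbourhood $N_n$ of $F(x_n)$ misses $g(D_n)$ and all but finitely many terms of each of these sequences. Obtain $D_{n+1}$ from $D_n$ by adding, for each $j \leq n$, one point $z_{j,k}$ with $k \geq n$ and $g(z_{j,k}) \notin N_0 \cup \dots \cup N_n$. This maintains the requirements.

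Let $C = \overline{g(D)}$. As $g(D)$ misses each $N_n$, we have $x_n \notin F^-(C)$ for all $n$. On the other hand $g(\overline{D}) \subseteq C$, so $\pi(\overline{D})$ is contained in the $F_\sigma$-set $F^-(C)$. By the Baire category theorem in $\overline{D}$, there is an open $O \subseteq Z$ meeting $D$ such that the closure of $\pi(O \cap D)$ in $X$ is contained in $F^-(C)$. Some stage $n$ attends to a ball inside $O$. Then $z_{n,k} \in O \cap D$ for infinitely many $k$, and hence $x_n \in F^-(C)$. This is the desired contradiction.
\end{proof}
\end{theorem}

A single-valued usco map is just a continuous function, so the difficult direction of Theorem \ref{theo:jr} is a special case.

On Cantor space, the conclusion has a computational reading. A non-deterministic type-2 machine with advice space $\N \times \Cantor$ receives a guess from this space besides its input. It either rejects the guess after finitely many steps, or writes an infinite output. It computes $F$, if for each input $x$ some guess is never rejected, and every such guess leads to an element of $F(x)$ (see \cite{bdp,pdb}).

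\begin{corollary}
Let $X \subseteq \Cantor$ be analytic. Then $F : X \mto \Cantor$ is non-deterministically computable with advice space $\N \times \Cantor$ relative to some oracle, if and only if there is a compact-valued $F' : X \mto \Cantor$ with $F'(x) \subseteq F(x)$ for all $x$, such that $F'^-(C)$ is $\Delta^0_2$ for all closed $C$.
\begin{proof}
Given $F'$, take $X_n$ and $G_n$ from Theorem \ref{theo:multijr}. The graphs of the $G_n$ are closed in $X \times \Cantor$. With an oracle describing them, the machine guesses $(n,y)$, outputs $y$, and rejects once it sees that $(x,y)$ is not in the graph of $G_n$.

Conversely, given a machine, let $X_n$ be the set of inputs for which some guess $(n,r)$ is never rejected, and let $G_n(x)$ be the set of corresponding outputs. By compactness of $\Cantor$, the set $X_n$ is closed and $G_n$ is usco. Put $F'(x) = G_n(x)$ for the least $n$ with $x \in X_n$. Then $F'^-(C)$ and its complement are countable unions of differences of closed sets.
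\end{proof}
\end{corollary}

In Theorem \ref{theo:multijr}, one cannot in general take $G_n = F|_{X_n}$. Let $(q_k)$ enumerate the rationals in $[0,1)$, and put $F(x) = [0, \sum_{q_k < x} 2^{-k}]$ for $x \in [0,1]$. Every $F^-(C)$ is an interval, but $F$ is not usco on any non-degenerate interval.

Nor is it enough that the sets $F^-(C)$ are $F_\sigma$. Let $Q = \{q_k \mid k \in \N\}$ be dense in $\Cantor$, with the $q_k$ distinct, and let $U_k \ni q_k$ be proper clopen sets with diameters tending to $0$. Put $F(q_k) = \Cantor \setminus U_k$, and $F(x) = \{x\}$ for $x \notin Q$. If a closed set $C$ has at least two points, then $F^-(C)$ is $C \cup Q$ minus a finite set. Otherwise it is countable. However, usco maps have closed graphs, so no closed set with non-empty interior is good.

\section{Generalizing the main result}
\label{section:limits}
We close with three limits to any generalization of Theorems \ref{theo:main} and \ref{theo:selector}. The first two are simple, and we do not claim them as new. They use the theorem by Hausdorff \cite{hausdorff} that $\Cantor$ is the union of a strictly increasing sequence $(H_\eta)_{\eta < \omega_1}$ of $G_\delta$-sets.

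As a codomain, $\omega_1$ carries the discrete metric. Note that a Borel measurable $s : \Cantor \to \omega_1$ has countable range: its fibres have a $\sigma$-discrete refinement by Corollary \ref{corr:main}, and this refinement is countable by separability.

\begin{example}[Point-countability and separable values are needed]
Every subunion of $(H_\eta)$ is a countable union of $G_\delta$-sets or the whole space, but there is no countable subcover. So this Borel-additive family of size $\aleph_1$ has no $\sigma$-discrete refinement. The map $F : \Cantor \mto \omega_1$ given by $F(x) = \{\eta \mid x \in H_\eta\}$ is $\Sigma^0_3$-measurable with complete values, and has no Borel measurable selector.
\end{example}

\begin{example}[Souslin subunions do not suffice in ZFC]
Assume Martin's axiom, $2^{\aleph_0} > \aleph_1$ and $\omega_1 = \omega_1^L$. By Martin and Solovay \cite{ms}, every subset of $\Cantor$ of size at most $\aleph_1$ is then coanalytic. Pick $x_\eta \in H_{\eta+1} \setminus H_\eta$, and put
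\[ A_\eta = \Cantor \setminus \big(H_\eta \cup \{x_\zeta \mid \zeta \neq \eta\}\big). \]
This family is point-countable. For non-empty $J$, the complement of $A_J$ is $H_{\min J} \cup \{x_\zeta \mid \zeta \notin J\}$, so $A_J$ is analytic. As $x_\eta$ only belongs to $A_\eta$, there is no $\sigma$-discrete refinement.
\end{example}

\begin{example}[Corollary \ref{corr:extended} cannot be improved to Borel selectors in ZFC]
Assume the continuum hypothesis. Enumerate $\Cantor$ as $(t_\xi)_{\xi < \omega_1}$, and the countably infinite subsets of $\omega_1$ as $(K_\xi)_{\xi < \omega_1}$. Following Sierpi\'nski's classical construction, choose for each $i < \omega_1$ a colouring $c(\cdot,i) : i \to \{0,1\}$ which is non-constant on every $K_\xi \subseteq i$ with $\xi < i$.

If $J \subseteq \omega_1$ is uncountable, then for all but countably many $\eta$ the function $c(\eta,\cdot)$ takes both values on $J \setminus (\eta+1)$. Otherwise, some $K_\xi$ would consist of exceptions with the same constant value, and any $i \in J$ above $\xi$ and $\sup K_\xi$ would contradict the choice of $c$.

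Let $\Gamma$ be the co-countable set of those $\eta \geq 1$ for which $c(\eta, \cdot)$ takes both values. Give it the discrete metric, and let $X = \Gamma \times \Cantor$. Choose Borel sets $P_\eta \subseteq \Cantor$ that are not $\Sigma^0_\eta$, and define $F : X \mto \omega_1$ by
\[ F(\eta, t_\xi) = \{i \mid \eta < i \leq \xi \text{ and } c(\eta,i) = \chi_{P_\eta}(t_\xi)\}, \]
unless this set is empty, in which case $F(\eta,t_\xi) = \{\eta\}$. For each $\eta$, the latter happens only countably often. The values of $F$ are countable.

Up to a countable set, the section of $F^-(J)$ at $\eta$ is $\emptyset$, $P_\eta$, its complement, or $\Cantor$, according to which colours $c(\eta,\cdot)$ takes on $J \setminus (\eta+1)$. All but countably many sections are empty if $J$ is countable, and all but countably many are co-countable otherwise. Hence $F$ is Borel measurable.

Suppose that $s$ is a Borel measurable selector. Its range on $\{\eta\} \times \Cantor$ is a countable set $R_\eta \subseteq [\eta,\omega_1)$. Choose an uncountable $\Gamma' \subseteq \Gamma$ on which the $R_\eta$ are pairwise disjoint, and put $J = \bigcup_{\eta \in \Gamma'} \{i \in R_\eta \mid i > \eta,\ c(\eta,i) = 1\}$. For $\eta \in \Gamma'$, the section of $s^{-1}(J)$ at $\eta$ differs from $P_\eta$ by a countable set. These sections have unbounded Borel rank, so $s^{-1}(J)$ is not Borel, a contradiction.
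\end{example}

We do not know whether it is consistent that Corollary \ref{corr:extended} always holds with a Borel measurable selector. It would also be interesting to have a version of Theorem \ref{theo:main} for compact Hausdorff spaces, with $\sigma$-scattered refinements in place of $\sigma$-discrete ones. The obstacle is step (b) in the proof of Lemma \ref{lemma:regular}, which relies on there being only countably many initial segments of witnesses.

\end{document}
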